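\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\md}{\partial^\bullet}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Stefan problem on an evolving surface\\ with a general enthalpy and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Stefan problem on a closed evolving hypersurface is well posed when the heat source and the initial enthalpy are arbitrary finite signed measures. The temperature may be any continuous nondecreasing function of the enthalpy, subject to one growth condition whose exponent is optimal. Solutions are constructed by regularisation and characterised by entropy inequalities. Uniqueness and the $L^1$ contraction principle follow from a duality argument in which one solution is shifted in time near the sources and the other near the sinks. For the classical enthalpy, uniqueness holds among all integrable weak solutions.
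\end{abstract}

\section{Introduction}
Melting and freezing on a moving surface are modelled, in the enthalpy formulation, by
\begin{equation}\label{eq:pde}
\begin{aligned}
\md e-\Delta_{\Omega(t)}u+e\,\nabla_{\Omega(t)}\cdot\mathbf w&=f&&\text{in }\Omega(t),\\
e(0)&=e_0&&\text{on }\Omega_0,\\
e&\in\E(u).
\end{aligned}
\end{equation}
Here $e$ is the enthalpy, $u$ is the temperature and $\md e=\dot e$ is the material derivative. The surface $\Omega(t)$ is the image of a compact connected $C^2$ hypersurface $\Omega_0\subset\mathbb R^{n+1}$ without boundary under the flow of a given field $\mathbf w\in C^0([0,T];C^2)$. The classical enthalpy is
\begin{equation}\label{eq:classical}
\E(u)=u\quad(u<0),\qquad \E(0)=[0,1],\qquad \E(u)=u+1\quad(u>0).
\end{equation}
We assume only that $\E$ is the inverse of a continuous nondecreasing function $\U\colon\mathbb R\to\mathbb R$ with $\U(0)=0$, and that
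\begin{equation}\label{eq:growth}
|s|\le C(1+|\U(s)|)^q\quad\text{for all }s,\qquad\text{where }q\ge1\text{ and }(n-2)q<n.
\end{equation}
This allows any number of phases and temperature-dependent specific heats. It also allows $\U(s)=|s|^{a-1}s$ for every $a>(n-2)^+/n$. No symmetry, Lipschitz continuity or upper bound is required of $\U$. The data $f$ and $e_0$ are finite signed Radon measures, so they may describe moving point sources and instantaneous pulses.

Problem \eqref{eq:pde} was introduced by Alphonse and Elliott \cite{AE}, whose main theorem is its well-posedness for the graph \eqref{eq:classical}, $L^1$ data and $C^3$ surfaces. Herbert, Sales and Venkataraman \cite{HSV} have since analysed a finite element method for Lipschitz $\U$ and data that are at least square integrable. On fixed domains there is a general $L^1$ theory, see \cite{BP,Carrillo}, but less is known for measures. Pierre \cite{Pierre} proved uniqueness in $\mathbb R^n$ for locally Lipschitz $\U$, $f=0$ and nonnegative solutions that are bounded for positive times; see \cite{GMP} for the porous medium equation on manifolds. Korten and Moore \cite{KM} allowed signed initial measures, again with $f=0$, when $\U$ is Lipschitz and differs from a linear function by a bounded one. They pointed out that more general nonlinearities were open. Existence with measure sources is known for power nonlinearities, see for example \cite{BN}. For elliptic equations of $p$-Laplace type, uniqueness with general measure data was obtained very recently \cite{DKM,Hara}. We know of no published uniqueness theorem for \eqref{eq:pde} that allows a general nonlinearity together with arbitrary signed measures, even when the surface is at rest.

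To state our results, write $Q_t=\bigcup_{0<s<t}\Omega(s)\times\{s\}$ and $\theta=\nabla_\Omega\cdot\mathbf w$, and drop the subscripts from $\nabla_\Omega$ and $\Delta_\Omega$. We combine the measures $f$ on $Q_T$ and $e_0$ on $\Omega_0$ into
\[\mu=f+e_0\otimes\delta_{t=0}.\]
As in \cite{AE}, $L^p_X$ denotes the space of functions whose pullback by the flow lies in $L^p(0,T;X(\Omega_0))$. We also use the test functions of that paper: $\TT$ consists of those $\eta\in L^2_{H^2}$ for which $\eta$, $\dot\eta$ and $\Delta\eta$ are bounded and $\eta(T)=0$. They are continuous by elliptic regularity. With $\iint$ denoting the space-time integral, set
\[\LL_\kappa(e,u)[\eta]=\iint(-e\dot\eta-u\Delta\eta+\kappa u\eta),\qquad\kappa\in\{0,1\}.\]

\begin{defn}[Weak solution]
A \emph{weak solution} of \eqref{eq:pde} is a pair $(e,u)\in L^1_{L^1}\times L^1_{L^1}$ with $u=\U(e)$ and $\LL_0(e,u)[\eta]=\int\eta\,d\mu$ for all $\eta\in\TT$.
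\end{defn}

Let $\Lambda$ be the set of $\lambda\ge2$ for which $\E(\lambda)$ and $\E(-\lambda)$ are single points. Only countably many $\lambda\ge 2$ are excluded. For $\lambda\in\Lambda$ put
\[e_\lambda^\pm=(e-\E(\pm\lambda))^\pm,\qquad u_\lambda^\pm=(u\mp\lambda)^\pm,\qquad\text{where }s^\pm=\max(\pm s,0).\]

\begin{defn}[Entropy solution]
A weak solution is an \emph{entropy solution} if, for both signs, all $\lambda\in\Lambda$ and all nonnegative $\eta\in\TT$,
\[\LL_0(e_\lambda^\pm,u_\lambda^\pm)[\eta]\le\int\eta\,d\mu^\pm+\iint_{\{\pm u\ge\lambda\}}|\theta e|\,\eta.\]
\end{defn}

These are inequalities of Kruzhkov type, cf.\ \cite{Carrillo}. They say that enthalpy above a given level can be produced only by $\mu^+$ or by compression of the surface. We say that $\mu_j\to\mu$ \emph{strictly} if $\int\eta\,d\mu_j\to\int\eta\,d\mu$ for all $\eta\in\TT$ and $\limsup\|\mu_j\|\le\|\mu\|$, where $\|\cdot\|$ is the total variation. Finally, $T_\lambda(s)=\max(-\lambda,\min(\lambda,s))$.

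\begin{theorem}[Existence of entropy solutions]\label{thm:exist}
Assume \eqref{eq:growth}. For all finite signed measures $f$ and $e_0$, problem \eqref{eq:pde} has an entropy solution. It satisfies $e\in L^\infty_{L^1}\cap L^p_{L^p}$ for some $p=p(n,q)>1$, and $T_\lambda u\in L^2_{H^1}$ for every $\lambda>0$.
\end{theorem}

\begin{theorem}[Uniqueness and continuous dependence]\label{thm:unique}
Assume \eqref{eq:growth}. If $(e_i,u_i)$, $i=1,2$, are entropy solutions with measure data $(f_i,e_{0,i})$, then for almost all $t$
\[\int_{\Omega(t)}(e_1(t)-e_2(t))^+\le(e_{0,1}-e_{0,2})^+(\Omega_0)+(f_1-f_2)^+(Q_t).\]
In particular, entropy solutions are unique, they are ordered as their data are, and $\|e_1-e_2\|_{L^\infty_{L^1}}\le\|\mu_1-\mu_2\|$. Moreover, if $\mu_j\to\mu$ strictly, the entropy solutions satisfy $u_j\to u$ in $L^1_{L^1}$ and $e_j\rightharpoonup e$ in $L^p_{L^p}$.
\end{theorem}

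\begin{theorem}[Well-posedness of weak solutions]\label{thm:weak}
Suppose that $\U(s)-cs$ is bounded for some $c>0$, as it is for \eqref{eq:classical}. Then for all finite signed measure data there is exactly one weak solution. It obeys the conclusions of Theorem \ref{thm:unique}, and there strict convergence can be replaced by weak-$*$ convergence with bounded total variation.
\end{theorem}

Theorem \ref{thm:weak} contains the main theorem of \cite{AE}. The $L^1$ argument there compares solutions that are limits of bounded ones, whereas ours applies to any integrable weak solution. In \S\ref{sec:sharp} we show that existence fails for $q=n/(n-2)$, and that Theorem \ref{thm:unique} fails without the entropy inequalities. We do not treat graphs that violate \eqref{eq:growth} by less than a power, or graphs of superpolynomial growth when $n\le2$.

The uniqueness proof starts from an idea of Pierre \cite{Pierre}: the dual problem has solutions that are superharmonic in space and monotone in time, and a small time shift then compensates for the spreading of a positive measure. Two obstacles arise here. First, a shift that helps near a source does harm near a sink. We therefore shift different solutions in different regions, and join the pieces across a layer in which a penalty term has made the solutions bounded. Second, on a moving surface the equation is not invariant under time shifts, and the dual flow does not preserve superharmonicity. We show that each of these defects costs only a logarithm.

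\section{Preliminaries}
\subsection{Functions and measures on the evolving surface}
We set $\mathbf w(t)=\mathbf w(0)$ for $-1\le t<0$, pull everything back to $\Omega_0$, and fix a compatible smooth structure on $\Omega_0$. The surface is then described by a metric $g\in C^1([-1,T];C^1)$, and the material derivative is $\partial_t$. The density $J$ of the surface measure with respect to a fixed smooth volume $dx$ satisfies $\dot J=\theta J$. Unmarked spatial integrals are taken with respect to $J\,dx$, and $\|\cdot\|_p$ is the $L^p$ norm on $Q=(-1,T)\times\Omega_0$. Solutions and data are extended by zero to $t<0$, and test functions are defined on $Q$. Since they satisfy $|\eta|\le C(T-t)$, it suffices to use those that vanish near $t=T$. We recall that if $\mu_j\to\mu$ strictly, then $\mu_j^\pm\to\mu^\pm$ against all bounded continuous functions.

The next lemma represents the data by measures attached to the truncations of a solution, as in \cite{DMOP,PPP}. For $X=(e,u)$ with $u=\U(e)$ and $\lambda\in\Lambda$, the truncation
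\[X^\lambda=(e^\lambda,u^\lambda):=(e-e_\lambda^++e_\lambda^-,\;T_\lambda u)\]
is bounded and satisfies $u^\lambda=\U(e^\lambda)$.

\begin{lem}\label{lem:alpha}
Let $X=(e,u)$ be integrable, with $u=\U(e)$. Suppose that, on nonnegative test functions,
\begin{equation}\label{eq:ent}
\LL_\kappa(e_\lambda^\pm,u_\lambda^\pm)\le\mu^\pm+r_\lambda^\pm\qquad(\lambda\in\Lambda),
\end{equation}
where $\|r_\lambda^\pm\|_1\to0$ as $\lambda\to\infty$. Then $\alpha_\lambda^\pm:=\mu^\pm+r_\lambda^\pm-\LL_\kappa(e_\lambda^\pm,u_\lambda^\pm)$ are nonnegative measures, $\alpha^\pm_\lambda\to\mu^\pm$ strictly, and
\begin{equation}\label{eq:trunc}
\LL_\kappa X^\lambda=\LL_\kappa X-\mu+\alpha_\lambda^+-\alpha_\lambda^--r_\lambda^++r_\lambda^-.
\end{equation}
\end{lem}
\begin{proof}
The functionals $\alpha_\lambda^\pm$ are nonnegative. If $0\le\vartheta\le1$ is a nonincreasing test function of time alone, then $\LL_\kappa(e_\lambda^\pm,u_\lambda^\pm)[\vartheta]\ge0$. Hence $\alpha_\lambda^\pm$ is a measure of mass at most $\|\mu^\pm\|+\|r_\lambda^\pm\|_1$. It converges to $\mu^\pm$ because $e_\lambda^\pm,u_\lambda^\pm\to0$ in $L^1$. Linearity gives \eqref{eq:trunc}.
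\end{proof}

\subsection{The Green operator}
Let $\A=1-\Delta$. For $1<s<\infty$, this is an isomorphism $W^{2,s}\to L^s$ that is continuously differentiable in $t$, see \cite[Chapter 9]{GT}. The operators
\[G=\A^{-1},\qquad R_\eps=(1+\eps\A)^{-1},\qquad H_s=\exp(-s\A)\]
are taken at fixed $t$. They commute, are symmetric, preserve positivity and are contractions on every Lebesgue space. Their time derivatives satisfy $\dot G=G\dot\Delta G$ and $\dot R_\eps=\eps R_\eps\dot\Delta R_\eps$. Therefore
\begin{equation}\label{eq:Rdot}
\|\dot R_\eps\phi\|_{L^s}\le C_s\|\eps\A R_\eps\phi\|_{L^s}\le2C_s\|\phi\|_{L^s}.
\end{equation}
Note also that a test function on $[0,T]$ extends to negative times by $G(t)\A(0)\eta(0)$, so the passage to $Q$ has not changed the notion of solution. Differentiating $\int\phi\Delta\xi=-\int g^{ij}\partial_i\phi\,\partial_j\xi$ in time gives
\begin{equation}\label{eq:Ddot}
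\Big|\int\phi\,\dot\Delta\xi\Big|=\Big|\int\phi\nabla\theta\cdot\nabla\xi-\dot g^{ij}\partial_i\phi\,\partial_j\xi\Big|\le C\int(|\phi|+|\nabla\phi|)|\nabla\xi|.
\end{equation}

Fix $m=n+3$. At each time define a set of potentials and a norm by
\[\PP(t)=\{G\psi:\ 0\le\psi\in L^m,\ G\psi\le1\},\qquad\|z\|_*=\sup_{\xi\in\PP(t)}\Big|\int z\xi\Big|\le\|z\|_{L^1}.\]
Smooth $\psi$ suffice in the supremum, and $\|z\|_*=0$ forces $Gz=0$, hence $z=0$. For $\xi=G\psi\in\PP(t)$ and bounded $\omega\in H^1$ we have
\begin{equation}\label{eq:cacc}
\|\xi\|_{H^1}^2=\int\xi\psi\le\int\psi=\int\xi\le C,\qquad\int\omega^2|\nabla\xi|^2\le4\|\omega\|_{H^1}^2.
\end{equation}
The second inequality follows by testing $\A\xi\ge0$ with $\omega^2(1-\xi)$ and using Young's inequality.

\begin{lem}\label{lem:green}
There is a constant $C_0$ such that
\begin{equation}\label{eq:G1}
|\dot G\psi|\le C_0G\psi\qquad\text{for all }0\le\psi\in L^m.
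\end{equation}
If also $G\psi\le1$, then for $p>1$, $z\in L^p$ and $0<\eps\le\frac12$,
\begin{equation}\label{eq:G2}
\Big|\int z\,\dot G\psi\Big|\le C|\log\eps|\,\|z\|_*+C\eps^{1/(2p')}\|z\|_{L^p}.
\end{equation}
\end{lem}
\begin{proof}
As a function of $s$, $H_s\psi$ is a nonnegative solution of a uniformly parabolic equation. The rescaled interior $W^{2,1}_m$ estimate \cite[Chapter IV]{LSU} bounds its derivatives by its supremum on a larger cylinder. Harnack's inequality \cite{Moser} bounds that supremum by a later infimum. Thus, for $0<s\le1$ and any ball $B$ of radius $\sqrt s$,
\begin{gather}
H_s\psi+\sqrt s\,|\nabla H_s\psi|\le CH_{2s}\psi,\label{eq:h1}\\
\Big(\frac1{|B|}\int_B|\dot\Delta\xi_s|^m\Big)^{1/m}\le C\inf_BH_{4s}\psi,\qquad\text{where }\xi_s:=\int_s^{2s}H_{s'}\psi\,ds'.\label{eq:h2}
\end{gather}
Since $\Omega_0$ is compact and connected, Harnack's inequality also shows that $H_s\psi$ is comparable to the constant $\int\psi$ for $1\le s\le2$. In particular $\|GH_1\psi\|_{W^{2,m}}\le C\int\psi$. From $G=\int_0^1H_s\,ds+GH_1$ we conclude that
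\[G\psi+|\nabla G\psi|\le C\int_0^1s^{-1/2}H_{2s}\psi\,ds.\]
Apply this to $\psi$ and to an arbitrary smooth $\varphi\ge0$, and use \eqref{eq:Ddot}:
\begin{align*}
\Big|\int\varphi\,\dot G\psi\Big|=\Big|\int G\varphi\,\dot\Delta G\psi\Big|
&\le C\int_0^1\!\!\int_0^1\Big(\int\varphi H_{2(s+s')}\psi\Big)\frac{ds\,ds'}{\sqrt{ss'}}\\
&\le C\pi\int_0^2\Big(\int\varphi H_{2s}\psi\Big)ds\le C_0\int\varphi\,G\psi.
\end{align*}
This proves \eqref{eq:G1}.

For \eqref{eq:G2} we may take $\eps=2^{-N}$. Let $W=G\varphi$ with $\varphi\ge0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $(|B|^{-1}\int_BW^{m'})^{1/m'}\le C\inf_BW$. Cover $\Omega_0$ by balls of radius $\sqrt s$ with bounded overlap. By H\"older's inequality and \eqref{eq:h2},
\[\int W|\dot\Delta\xi_s|\le C\int WH_{4s}\psi=C\int\varphi H_{4s}G\psi\le C\int\varphi.\]
Hence $G|\dot\Delta\xi_s|\le C$. Since $GH_\eps\psi=\sum_{i=1}^N\xi_{2^{-i}}+GH_1\psi$, it follows that $G|\dot\Delta GH_\eps\psi|\le CN$. So $\dot GH_\eps\psi$ is $CN$ times a difference of two elements of $\PP(t)$, which accounts for the first term in \eqref{eq:G2}.

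The remainder $\dot G(\psi-H_\eps\psi)$ is bounded by $2C_0$, by \eqref{eq:G1}. It equals $G\dot\Delta d$ with $d=\int_0^\eps H_s\psi\,ds$, and $\|\nabla d\|_{L^1}\le C\sqrt\eps$ by \eqref{eq:h1} and \eqref{eq:cacc}. As $G$ maps $L^\infty$ to $W^{1,\infty}$, \eqref{eq:Ddot} shows that the remainder has $L^1$ norm at most $C\sqrt\eps$. Its $L^{p'}$ norm is therefore at most $C\eps^{1/(2p')}$.
\end{proof}

\subsection{Preliminary results}
We need the usual $H^{-1}$ estimate in the following form.

\begin{lem}\label{lem:Hminus}
If $z,v\in L^2(Q)$ vanish for $t<0$ and $\LL_\kappa(z,v)=0$, then $\|z(t)\|_{H^{-1}}^2\le C\|(zv)^-\|_1$ for almost all $t$.
\end{lem}
\begin{proof}
The operator $D=J(\kappa-\Delta)$ is symmetric for the pairing $\langle\cdot,\cdot\rangle$ given by $dx$. It is an isomorphism $H^2\to L^2$ and, by transposition, $L^2\to(H^2)^*$, and it is $C^1$ in time. (If $\kappa=0$, then $\int z(t)=0$ and we work modulo constants.) Let $D\phi=Jz$. The equation reads $\partial_t(D\phi)=-Dv$, so $\phi\in L^2_{H^2}$, $\dot\phi\in L^2(Q)$ and
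\[\frac d{dt}\langle D\phi,\phi\rangle=-2\int zv-\langle\dot D\phi,\phi\rangle\le2\int(zv)^-+C\langle D\phi,\phi\rangle.\]
Now apply Gronwall's inequality.
\end{proof}

For $0<\tau<T$, let $\K_\tau$ be the set of functions $\eta=G\psi$ on $[-1,\tau]\times\Omega_0$ such that $\psi$ is continuous, $\dot\psi\in L^m$, and
\[\psi\ge0,\qquad\eta\le1,\qquad\dot\eta\ge0.\]
The next lemma modifies the classical dual problem \cite[Chapter V, \S9]{LSU} so that its solutions stay in $\K_\tau$. Its integrals and norms are over $(-1,\tau)\times\Omega_0$.

\begin{lem}\label{lem:dual}
Let $\xi=G\psi_\tau\in\PP(\tau)$ with $\psi_\tau$ smooth, let $z$ and $v$ be bounded, and let $\eps>0$. There is $\eta=G\psi\in\K_\tau$ with $\eta(\tau)=\xi$ and
\[\iint(z\dot\eta-v\psi)\le\iint z(\dot G\psi+C_0\eta)+C\big(\|(zv)^-\|_1+\eps\big)^{1/2},\]
where $C$ depends only on the evolving surface.
\end{lem}
\begin{proof}
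Pointwise, $\inf_{a>0}a^{-1}((az-v)^+)^2=4z^+v^-\le4(zv)^-$. Minimise over $a\in[1/N,N]$ with $N$ large, and mollify the minimiser. By dominated convergence, this gives a smooth positive function $a$ with
\[\iint a^{-1}((az-v)^+)^2\le4\|(zv)^-\|_1+\eps.\]
Solve
\[\dot\psi=\A(a\psi)+C_0\psi,\qquad\psi(\tau)=\psi_\tau.\]
This is a backward uniformly parabolic equation for $a\psi$, so it has a nonnegative solution in $W^{2,1}_m$. By \eqref{eq:G1}, the function $\eta=G\psi$ satisfies
\[\dot\eta=a\psi+\dot G\psi+C_0\eta\ge a\psi\ge0.\]
Thus $\eta\le\xi\le1$ and $\eta\in\K_\tau$. By \eqref{eq:cacc}, $\|\eta(t)\|_{H^1}$ is bounded and $\frac d{dt}\|\eta\|_{H^1}^2\ge2\int\dot\eta\psi-C$, whence $\iint a\psi^2\le C$. Finally,
\[z\dot\eta-v\psi=z(\dot G\psi+C_0\eta)+(az-v)\psi,\]
and we apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

\section{Well-posedness}
Choose smooth functions $\U_j\to\U$, converging locally uniformly, with $\U_j(0)=0$ and $0<c_j\le\U_j'\le C_j$, and satisfying \eqref{eq:growth} uniformly in $j$. For instance, continue $\U$ with slope one outside $[-j,j]$, mollify, add $s/j$ and subtract a constant. Subsequences of $(\U_j)$ are not relabelled. For $\kappa\in\{0,1\}$ and $F\in L^2_{L^2}$, consider
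\begin{equation}\label{eq:Pj}
\dot e+\theta e-\Delta u+\kappa u=F,\qquad u=\U_j(e),\qquad e(0)=0.\tag{$\mathbf P_j$}
\end{equation}
This nondegenerate problem has a solution with $u\in L^2_{H^2}$ and $\dot u\in L^2_{L^2}$: apply Galerkin's method to the unknown $u$, test with $\dot u$, and use elliptic regularity. The same holds if a term that is Lipschitz in $e$ is added. The absorption term with $\kappa=1$ is auxiliary. It turns the spatial operator into $\A$, and it will be removed in \S\ref{sec:final}.

Kato's inequality $\Delta v^+\ge\one_{\{v>0\}}\Delta v$ gives, for two solutions with the same $j$,
\begin{equation}\label{eq:contr}
\int_{\Omega(t)}(e_1-e_2)^++\kappa\int_0^t\!\!\int(u_1-u_2)^+\le\int_0^t\!\!\int(F_1-F_2)^+.
\end{equation}
For one solution and a constant $c$ with $\pm c\ge0$, it gives
\begin{equation}\label{eq:kato}
(\partial_t+\theta)(e-c)^\pm+(\kappa-\Delta)(u-\U_j(c))^\pm\le(\pm F-\theta|c|)\one_{\{\pm(e-c)>0\}}.
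\end{equation}

\begin{defn}
Let $b\in L^1_{L^1}$. An \emph{approximating sequence} for $(\mu,b)$ is a sequence of solutions $(e_j,u_j)$ of \eqref{eq:Pj} with $F_j=f_j+b_j$, where $f_j,b_j\in L^2_{L^2}$, $f_j\to\mu$ strictly and $b_j\to b$ in $L^1$.
\end{defn}

Such sequences exist. Partition $[0,T)\times\Omega_0$ into finitely many cells of positive volume and diameter at most $1/j$, and let $f_j$ be the mean density of $\mu$ on each cell. We call these $f_j$ the \emph{cell averages} of $\mu$.

\subsection{Uniform estimates}
The estimates below combine the truncation method of \cite{BG} with a truncated form of the duality estimate of \cite{PS}.

\begin{lem}\label{lem:est}
There are $p\in(1,2]$ and $\gamma>0$, depending only on $n$ and $q$, such that every solution of \eqref{eq:Pj} with $\|F\|_1\le M$ satisfies, for all $\lambda,\rho\ge1$,
\begin{align}
\sup_t\|e(t)\|_{L^1}&\le M,&\iint|\nabla T_\lambda u|^2&\le C\lambda,\label{eq:e1}\\
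\|u\|_1&\le C,&\iint_{\{|e|>\rho\}}|u|&\le C\rho^{-\gamma},\label{eq:e2}\\
\|e\|_p&\le C,&\|e\one_{\{|u|>\lambda\}}\|_p&\le C\lambda^{-\gamma}.\label{eq:e3}
\end{align}
The constant $C$ may depend on $M$, but not otherwise on $F$, nor on $j$.
\end{lem}
\begin{proof}
The first bound follows from \eqref{eq:contr}. For the second, test with $T_\lambda u$ and note that $0\le\int_0^eT_\lambda\U_j(s)\,ds\le\lambda|e|$.

For \eqref{eq:e2}, put $V=G|e|$ and $Y=|F|+(|\theta|+C_0)|e|+|u|$. From \eqref{eq:kato} with $c=0$ and from \eqref{eq:G1},
\[(\partial_t+\theta)|e|+\A|u|\le Y,\qquad\dot V+|u|\le GY.\]
Let $K>0$. Since $\int V\le M$, we have $|\{V(t)\ge K\}|\le M/K$, so that $G\one_{\{V\ge K\}}\le CK^{-1/m}$. Multiply the second inequality by $\one_{\{V\ge K\}}$ and integrate with respect to $dx\,dt$. This gives
\[\iint_{\{V\ge K\}}|u|\le C\iint Y\,G\one_{\{V\ge K\}}\le CK^{-1/m}\|Y\|_1.\]
Next, Kato's inequality gives $\A T_KV\ge|e|\one_{\{V<K\}}\ge0$, and hence $G(|e|\one_{\{V<K\}})\le K$. Therefore
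\[\frac d{dt}\int|e|\,T_KV\le\int Y\,T_KV+\int_{\{V<K\}}|e|(GY-|u|)\le2K\int Y-\int_{\{V<K\}}|e||u|.\]
Integrating in time and combining the two estimates, we find
\[\iint_{\{|e|>\rho\}}|u|\le C\big(K\rho^{-1}+K^{-1/m}\big)(1+\|u\|_1).\]
Take $K=\sqrt\rho$. On $\{|e|\le\rho\}$ the function $u$ is bounded independently of $j$, so one large value of $\rho$ yields $\|u\|_1\le C$. This proves \eqref{eq:e2}.

For \eqref{eq:e3}, choose $\beta$ with $(n-2)^+/n<\beta<1/q$, and let $A(t)=\{\lambda<|u(t)|\le2\lambda\}$. The embedding $H^1\subset L^{2/\beta}$ and the preceding bounds give
\[\lambda^2\int_0^T|A(t)|^\beta\,dt\le C\int_0^T\|T_\lambda u\|_{H^1}^2\,dt\le C\lambda.\]
On $A(t)$ we have $|e|\le C\lambda^q$, so $\int_{A(t)}|e|\le\min(M,C\lambda^q|A(t)|)\le C\lambda^{q\beta}|A(t)|^\beta$. Consequently
\[\int_0^T\!\!\int_{A(t)}|e|^p\le C\lambda^{q(p-1)+q\beta-1}.\]
The exponent is negative for $p$ close to $1$. Summing over the levels $2^i\lambda$, and decreasing $\gamma$ if necessary, gives \eqref{eq:e3}.
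\end{proof}

\subsection{Existence of entropy solutions}
\begin{lem}\label{lem:compact}
Let $(e_j,u_j)$ solve \eqref{eq:Pj} with $\|F_j\|_1\le M$. Along a subsequence, $e_j\rightharpoonup e$ in $L^p(Q)$, and $u_j\to u=\U(e)$ in $L^1(Q)$ and almost everywhere. The limit satisfies \eqref{eq:e1} and \eqref{eq:e3}. For an approximating sequence, it also satisfies $\LL_\kappa(e,u)=\mu+b$ and \eqref{eq:ent} with
\begin{equation}\label{eq:r}
r_\lambda^\pm=(|b|+|\theta e|)\one_{\{\pm u\ge\lambda\}}.
\end{equation}
\end{lem}
\begin{proof}
Take $e_j\rightharpoonup e$ in $L^p$. We first show that $\iint(e_j-e)T_\lambda u_j\to0$. Let $P$ be a spatial mollifier that is independent of $t$. By \eqref{eq:e1}, we can choose $P$ so that $\|(1-P)T_\lambda u_j\|_{p'}$ is as small as we please, uniformly in $j$. For fixed $P$, the equation shows that $P^*(Je_j)$ is bounded in $W^{1,1}(Q)$, so it converges strongly in $L^1$. The claim follows.

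Since $T_\lambda\U_j\to T_\lambda\U$ uniformly, we deduce that
\[\iint(e_j-e)\big(T_\lambda\U(e_j)-T_\lambda\U(e)\big)\to0.\]
The integrand is nonnegative, so along a subsequence it tends to zero almost everywhere, for every $\lambda\in\mathbb N$. As $\U$ is continuous and monotone, this forces $u_j\to\U(e)$ almost everywhere. By \eqref{eq:e2} the $u_j$ are uniformly integrable, so they converge in $L^1$. The bounds pass to the limit by weak lower semicontinuity, and the equation passes to the limit directly.

Now let $\lambda\in\Lambda$ and $c=\E(\lambda)$. Then $\{e>c\}=\{u>\lambda\}$ and $\{e<c\}=\{u<\lambda\}$. At almost every point of these sets, $e_j-c$ eventually has the sign of $e-c$. At almost every point of $\{e=c\}$ we have $e_j\to c$. Hence $(e_j-c)^+\rightharpoonup e_\lambda^+$ and $\limsup\one_{\{e_j>c\}}\le\one_{\{u\ge\lambda\}}$. The right hand side of \eqref{eq:kato} is at most $f_j^++(|b_j|+|\theta|c)\one_{\{e_j>c\}}$, so \eqref{eq:ent} follows in the limit. The other sign is treated in the same way.
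\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Apply Lemma \ref{lem:compact} to an approximating sequence for $(\mu,0)$ with $\kappa=0$.
\end{proof}

\subsection{Uniqueness of the limit}
The following proposition is the main step of the paper.

\begin{prop}\label{prop:main}
Let $\kappa=1$. All approximating sequences for $(\mu,b)$ have the same limit.
\end{prop}
\begin{proof}
Let $\bar e_1$ and $\bar e_2$ be subsequential limits of two approximating sequences, and put $y(t)=\|\bar e_1(t)-\bar e_2(t)\|_*$. We shall prove a Gronwall inequality for $y$. Fix $\delta>0$. In terms written $C\delta$, the constant is independent of $\delta$.

\paragraph{Step 1. Separating the sources from the sinks.}
Since $\mu^+$ and $\mu^-$ are mutually singular, there are disjoint compact sets $K^\pm\subset Q$ with $\mu^\pm(Q\setminus K^\pm)<\delta$. Take a smooth function $\chi\colon\overline Q\to[0,1]$ that equals $1$ near $K^+$ and $0$ near $K^-$. Let $\Sigma$ be the closure of $\{0<\chi<1\}$. Take also a smooth function $\zeta\colon\overline Q\to[0,1]$ that vanishes on $K^+\cup K^-$ and equals $1$ on a relatively open neighbourhood $N$ of $\Sigma$.

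For each of the two sequences, let $(\hat e_j,\hat u_j)$ solve \eqref{eq:Pj} with right hand side
\[F_j-\hat\pi_j,\qquad\hat\pi_j=j\one_N(\hat e_j-T_\rho\hat e_j),\]
where $\rho$ is to be chosen. The penalty $\hat\pi_j$ has the sign of $\hat e_j$, so \eqref{eq:kato} with $c=0$ gives $\|\hat\pi_j\|_1\le\|F_j\|_1$. Lemma \ref{lem:est} therefore applies, with constants independent of $\rho$ and $\delta$. Testing \eqref{eq:kato} for $c=\pm\rho$ with $\zeta$ gives
\[\|\hat\pi_j\|_1\le\iint\zeta|f_j|+C_\zeta\iint_{\{|\hat e_j|>\rho\}}(|b_j|+|\hat e_j|+|\hat u_j|).\]
The first term tends to $\int\zeta\,d|\mu|\le2\delta$. By \eqref{eq:e2}, \eqref{eq:e3} and the uniform integrability of $b_j$, we can fix $\rho$ so that the second is at most $\delta$ for all $j$.

Pass to the limit as in Lemma \ref{lem:compact}, discarding the penalty from \eqref{eq:kato}, where it has a favourable sign. We obtain pairs $X_i=(e_i,u_i)$, $i=1,2$, with $u_i=\U(e_i)$. They satisfy \eqref{eq:e1}, \eqref{eq:e3}, and \eqref{eq:ent} with \eqref{eq:r}. In addition,
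\begin{equation}\label{eq:pen}
\LL_1X_i=\mu+b-\pi_i,\qquad\|\pi_i\|\le3\delta,\qquad\|e_i-\bar e_i\|_{L^\infty_{L^1}}\le3\delta,\qquad|e_i|\le\rho\ \text{ on }N,
\end{equation}
where $\pi_i$ is the weak-$*$ limit of the penalties. The third property comes from \eqref{eq:contr}, and the fourth from $\iint_N(|\hat e_j|-\rho)^+\le C/j$.

Let $\alpha_{i,\lambda}^\pm$ be the measures of Lemma \ref{lem:alpha}, and put $\nu_i^\lambda=\LL_1X_i^\lambda-b$. By \eqref{eq:trunc} and the choice of $\chi$, as $\lambda\to\infty$,
\begin{equation}\label{eq:split}
\|\chi\nu_i^\lambda-\alpha_{i,\lambda}^+\|\le5\delta+o(1),\qquad\|(1-\chi)\nu_i^\lambda+\alpha_{i,\lambda}^-\|\le5\delta+o(1).
\end{equation}

\paragraph{Step 2. The shifted difference.}
Write $\sigma_hX=X(\cdot+h)$. Let $k\to\infty$ along a sequence in $\Lambda$, and set
\[h=k^{-\gamma/2}.\]
After thinning the sequence, almost every $\tau\in(0,T)$ has three properties: $\tau$ and all the times $\tau+h<T$ are Lebesgue points of $t\mapsto e_i(t)\in L^1$; $e_i(\tau+h)\to e_i(\tau)$ in $L^1$; and $|\mu|(\{t=\tau\})=0$. Fix such a $\tau$. For $l\in\Lambda$ with $l\ge k$, define on $(-1,\tau)\times\Omega_0$ the bounded pair
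\[Z=(z,v)=\chi\,(\sigma_hX_1^k-X_2^l)+(1-\chi)(X_1^l-\sigma_hX_2^k).\]
From now on $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, for fixed $\delta$ and $\tau$, uniformly in $l\ge k$ and $\eta\in\K_\tau$.

Outside $\Sigma$, the pair $Z$ is a difference of two points of the graph, so $zv\ge0$. On $\Sigma$ the truncations are inactive for large $k$, by \eqref{eq:pen}, and $Z\to X_1-X_2$ in $L^2$. Hence
\begin{equation}\label{eq:zv}
\|(zv)^-\|_1+\|z-(e_1-e_2)\|_1+\|z(\tau)-(e_1-e_2)(\tau)\|_{L^1}=o(1),
\end{equation}
with the first two norms taken over $t<\tau$.

For a continuous function $\phi\in H^1((-1,\tau)\times\Omega_0)$, put
\[\B(e,u)[\phi]=\int_{\Omega(\tau)}e\phi+\int_{-1}^\tau\!\int(-e\dot\phi+\nabla u\cdot\nabla\phi+u\phi).\]
The pairs $X_i^l$ are bounded and $u_i^l\in L^2_{H^1}$. By density and the choice of $\tau$,
\begin{equation}\label{eq:B}
\B X_i^l[\phi]=\int_{\{t<\tau\}}\phi\,d(\nu_i^l+b).
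\end{equation}
We claim that, for $\phi=\chi\eta$ or $\phi=(1-\chi)\eta$ with $\eta\in\K_\tau$,
\begin{equation}\label{eq:Bh}
\B(\sigma_hX_i^k)[\phi]=\int_{\{t<\tau+h\}}\phi(t-h)\,d(\nu_i^k+b)+o(1).
\end{equation}
Let $J_h(t)=J(t)/J(t+h)$. Then $|J_h-1|+|\nabla J_h|\le Ch$, and $\dot J_h\to0$ uniformly. Use the identity \eqref{eq:B}, at level $k$ and time $\tau+h$, with the test function $(J_h\phi)(t-h)$. The factor $J_h$ makes the terminal terms, and the terms containing $\dot\phi$, agree exactly with those of $\B(\sigma_hX_i^k)[\phi]$. Since $|g(t+h)-g(t)|\le Ch$, the error in \eqref{eq:Bh} is at most
\[o(1)+C_\chi h\int_{-1}^\tau\!\int|\nabla\sigma_hu_i^k|\,(1+|\nabla\eta|).\]
Put $\omega=(1+|\sigma_hu_i^k|)^{1/2}$, so that $|\nabla\sigma_hu_i^k|=2\omega|\nabla\omega|$. By \eqref{eq:cacc}, the last integral is at most $C\int\|\omega\|_{H^1}^2\,dt$. Summing \eqref{eq:e1} over dyadic levels bounds this by $C\log k$. As $h\log k\to0$, the claim is proved.

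The product rule gives
\[\B(\chi e,\chi u)[\eta]=\B(e,u)[\chi\eta]+\int_{-1}^\tau\!\int(e\dot\chi-u\Delta\chi-2\nabla u\cdot\nabla\chi)\eta.\]
In $\B Z[\eta]$, the terms containing derivatives of $\chi$ are supported in $\Sigma$, where they act on $(\sigma_hX_1-X_1)+(\sigma_hX_2-X_2)$. They are $o(1)$, because $e_i$, $u_i$ and $\nabla u_i$ belong to $L^2(N)$. The terms containing $b$ cancel up to $o(1)$, by continuity of translations in $L^1$. We arrive at
\begin{equation}\label{eq:I}
\B Z[\eta]=I_1+I_2+o(1),
\end{equation}
where
\begin{align*}
I_1&=\int_{\{t<\tau+h\}}(\chi\eta)(t-h)\,d\nu_1^k-\int_{\{t<\tau\}}\chi\eta\,d\nu_2^l,\\
I_2&=\int_{\{t<\tau\}}(1-\chi)\eta\,d\nu_1^l-\int_{\{t<\tau+h\}}((1-\chi)\eta)(t-h)\,d\nu_2^k.
\end{align*}

\paragraph{Step 3. The contribution of the data.}
We show that $l=l(k)$ can be chosen, independently of $\eta\in\K_\tau$, so that
\begin{equation}\label{eq:Ibound}
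I_1+I_2\le C\delta+o(1).
\end{equation}
Define
\[\bar\eta(t)=G(t)\,\frac1h\int_{t-h}^t\psi(s)\,ds,\qquad\text{where }\psi=\A\eta.\]
By \eqref{eq:G1}, $G(t)\varphi\le\exp(C_0|t-s|)\,G(s)\varphi$ for $\varphi\ge0$. Since $\eta$ is nondecreasing in time, this gives
\begin{equation}\label{eq:bar}
\eta(t-h)-Ch\le\bar\eta(t)\le\eta(t)+Ch,\qquad\A\bar\eta\ge0,\qquad|\partial_t\bar\eta|\le C/h.
\end{equation}
Choose $s_0\in(0,\tau)$ with $|\mu|(\{|t-\tau|\le s_0\})<\delta$. Take a smooth function $0\le\vartheta(t)\le1$ that is supported in $(-\frac12,\tau)$ and equals $1$ on $[0,\tau-s_0]$, and set $\phi=\vartheta\bar\eta$. By \eqref{eq:split}, \eqref{eq:bar} and the strict convergence of $\alpha_{1,k}^+$,
\[I_1\le\int\phi\,d(\alpha_{1,k}^+-\alpha_{2,l}^+)+C\delta+o(1).\]
Let $\phi_\eps=R_\eps\phi$, so that $\phi-\phi_\eps=\eps\A\phi_\eps=\eps R_\eps\A\phi\ge0$. For large $k$, \eqref{eq:Rdot}, \eqref{eq:cacc} and \eqref{eq:bar} give
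\begin{equation}\label{eq:phi}
\begin{gathered}
0\le\phi_\eps\le\phi\le2,\qquad0\le\A\phi_\eps\le2/\eps,\qquad\|\phi-\phi_\eps\|_1\le C\eps,\\
\|\dot\phi_\eps\|_{p'}+\|\phi-\phi_\eps\|_{H^1(Q)}\le C/h.
\end{gathered}
\end{equation}
Since $\alpha_{2,l}^+\ge0$, we may replace $\phi$ by $\phi_\eps$ in the integral against this measure. Using \eqref{eq:split} once more, we obtain
\begin{equation}\label{eq:two}
I_1\le\int\chi(\phi-\phi_\eps)\,d\nu_1^k+\int\phi_\eps\,d(\alpha_{1,k}^+-\alpha_{2,l}^+)+C\delta+o(1).
\end{equation}

For fixed $k$, the measure $\nu_1^k=\LL_1X_1^k-b$ is the sum of a bounded functional on $H^1(Q)$ and an integrable function. By \eqref{eq:phi}, as $\eps\to0$ the functions $\chi(\phi-\phi_\eps)$ stay bounded in $H^1(Q)$ and $L^\infty(Q)$ and tend to zero in $L^1(Q)$, uniformly in $\eta$. So the first integral in \eqref{eq:two} tends to zero uniformly in $\eta$. Choose $\eps=\eps(k)$ so that it is at most $1/k$.

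In the second integral $\mu^+$ cancels, and the definition of $\alpha_{i,\lambda}^+$ leaves
\[\iint(r_{1,k}^+-r_{2,l}^+)\phi_\eps+(e_{1,k}^+-e_{2,l}^+)\dot\phi_\eps-(u_{1,k}^+-u_{2,l}^+)\A\phi_\eps.\]
The term containing $u_{1,k}^+$ is nonpositive. By \eqref{eq:e3} and \eqref{eq:phi}, the expression is at most
\[o(1)+Ck^{-\gamma}h^{-1}+2\eps^{-1}\|u_{2,l}^+\|_1.\]
Here $k^{-\gamma}h^{-1}=h\to0$, and the last term is at most $1/k$ for all sufficiently large $l$. This bounds $I_1$. The same argument bounds $I_2$, with $1-\chi$, $\alpha_{2,k}^-$ and $\alpha_{1,l}^-$ in place of $\chi$, $\alpha_{1,k}^+$ and $\alpha_{2,l}^+$. This proves \eqref{eq:Ibound}.

\paragraph{Step 4. A logarithmic Gronwall inequality.}
Let $\xi\in\PP(\tau)$ with $\A\xi$ smooth. Now that $l$ has been chosen, apply Lemma \ref{lem:dual} to $Z$ with tolerance $1/k$. For the resulting $\eta=G\psi$, we deduce from \eqref{eq:zv}, \eqref{eq:I} and \eqref{eq:Ibound} that
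\[\int_{\Omega(\tau)}z\xi=\int_{-1}^\tau\!\int(z\dot\eta-v\psi)+\B Z[\eta]\le\int_{-1}^\tau\!\int z(\dot G\psi+C_0\eta)+C\delta+o(1).\]
We have $|\dot G\psi+C_0\eta|\le2C_0$. By \eqref{eq:pen} and \eqref{eq:zv}, we may therefore replace $z$ by $\bar e_1-\bar e_2$ on both sides, for almost every $\tau$. Then \eqref{eq:G2} bounds the right hand side independently of $\eta$. Let $k\to\infty$, take the supremum over $\xi$, and let $\delta\to0$ along a sequence. Exchanging the two solutions as well, we obtain
\[y(\tau)\le C|\log\eps|\int_0^\tau y(t)\,dt+C\eps^{1/(2p')}\]
for almost every $\tau$ and every $\eps\in(0,\frac12]$.

We conclude as in Yudovich's uniqueness proof for the Euler equations \cite{Yud}. If $y=0$ almost everywhere on $(-1,t_0)$, Gronwall's inequality gives $y(\tau)\le C\eps^{1/(2p')-C(\tau-t_0)}$ for $\tau>t_0$. Letting $\eps\to0$ shows that $y=0$ up to time $t_0+1/(2p'C)$. Starting from $t_0=0$, finitely many steps give $\bar e_1=\bar e_2$.
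\end{proof}

Denote the limit pair by $\mathcal S(\mu,b)$. Given two sets of data, apply \eqref{eq:contr} to cell averages over a common partition and pass to the limit. For $(e_i,u_i)=\mathcal S(\mu_i,b_i)$ and almost all $t$, this yields
\begin{equation}\label{eq:contrS}
\int_{\Omega(t)}(e_1-e_2)^++\int_0^t\!\!\int(u_1-u_2)^+\le(\mu_1-\mu_2)^+([0,t]\times\Omega_0)+\int_0^t\!\!\int(b_1-b_2)^+.
\end{equation}

\subsection{Continuous dependence and uniqueness of entropy solutions}\label{sec:final}
It remains to show that every entropy solution can be reached by approximation.

\begin{lem}\label{lem:reach}
If $(e,u)$ is an entropy solution with data $\mu$, then $(e,u)=\mathcal S(\mu,u)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:alpha}, $\nu^\lambda=\LL_0(e^\lambda,u^\lambda)$ is a measure and $\limsup_{\lambda\to\infty}\|\nu^\lambda\|\le\|\mu\|$. Fix $\lambda\in\Lambda$. We smooth the truncation first in space and then in time.

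For a smooth test function $\eta$ we have $R_\eps\eta\in\TT$, and
\[\LL_0(R_\eps e^\lambda,R_\eps u^\lambda)[\eta]=\int R_\eps\eta\,d\nu^\lambda+\eps\iint R_\eps e^\lambda\,\dot\Delta R_\eps\eta.\]
For any $\phi\in L^2$, we have $\eps\|R_\eps\phi\|_{H^1}^2=\int(\phi-R_\eps\phi)R_\eps\phi$. Together with \eqref{eq:Ddot}, this bounds the last term by $C_\lambda\|e^\lambda-R_\eps e^\lambda\|_2^{1/2}\|\eta\|_\infty$. So the left hand side defines a measure $\nu^\lambda_\eps$, and $\limsup_{\eps\to0}\|\nu_\eps^\lambda\|\le\|\nu^\lambda\|$.

For small $s>0$, let $[\,\cdot\,]_s$ denote the average over $(t-s,t)$, and put
\[E=J^{-1}[JR_\eps e^\lambda]_s,\qquad U=R_\eps u^\lambda,\qquad\tilde f=\dot E+\theta E-\Delta U.\]
These functions are bounded and vanish for $t<0$. Moreover $J\tilde f=[\nu_\eps^\lambda]_s+[J\Delta U]_s-J\Delta U$, so $\limsup_{s\to0}\|\tilde f\|_1\le\|\nu_\eps^\lambda\|$.

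Let $(\tilde e,\tilde u)$ solve \eqref{eq:Pj} with $\kappa=1$ and $F=\tilde f+U$. Then $(z,v)=(\tilde e-E,\tilde u-U)$ satisfies $\LL_1(z,v)=0$. The bounds on $E$ and $U$ depend only on $\lambda$, so $zv\ge0$ wherever $|\tilde e|$ exceeds a constant depending only on $\lambda$. Elsewhere $z$ is bounded, and monotonicity gives $zv\ge z(\U_j(E)-U)$. By Lemma \ref{lem:Hminus},
\[\|\tilde e-E\|_{L^\infty_{H^{-1}}}^2\le C_\lambda\|\U_j(E)-U\|_1.\]
Since $u^\lambda=\U(e^\lambda)$, the right hand side tends to zero as $\eps,s\to0$ and $j\to\infty$.

Now let $\lambda\to\infty$, choosing in turn $\eps$ small, $s$ small and $j$ large. We obtain a sequence along which $(E,U)\to(e,u)$ in $L^1$, $\tilde e-E\to0$ in $L^\infty_{H^{-1}}$, and $\limsup\|\tilde f\|_1\le\|\mu\|$. Then $\tilde f=\LL_0(E,U)\to\mu$ strictly. Thus $(\tilde e,\tilde u)$ is an approximating sequence for $(\mu,u)$, and its limit is $(e,u)$.
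\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:reach}, we may use \eqref{eq:contrS} with $b_i=u_i$. The two integrals of $(u_1-u_2)^+$ cancel, and what remains is the asserted inequality.

Let $\mu_j\to\mu$ strictly. By uniqueness and the proof of Theorem \ref{thm:exist}, each $(e_j,u_j)$ is the limit of regularised solutions with $\kappa=0$ whose data are the cell averages of $\mu_j$. The weak topologies involved are metrisable on bounded sets. A diagonal choice therefore gives an approximating sequence $(\tilde e_j,\tilde u_j)$ for $(\mu,0)$ with $\tilde e_j-e_j\rightharpoonup0$ in $L^p$ and $\tilde u_j-u_j\to0$ in $L^1$. By Lemma \ref{lem:compact}, every subsequence of it has a further subsequence converging to an entropy solution with data $\mu$. That solution must be $(e,u)$.
\end{proof}

\subsection{Well-posedness of weak solutions}
As in \cite{KM}, we exploit the fact that the equation is a bounded perturbation of the heat equation.

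\begin{proof}[Proof of Theorem \ref{thm:weak}]
Condition \eqref{eq:growth} holds with $q=1$, so an entropy solution exists. Let $(z,v)$ be the difference of two weak solutions with the same data. Then $v-cz$ is bounded. For $\varphi\in C_c^\infty(Q)$, solve
\[\dot\eta+c\Delta\eta=\varphi,\qquad\eta(T)=0.\]
Parabolic regularity gives $\eta\in W^{2,1}_m$ and $\|\Delta\eta\|_2\le C\|\varphi\|_2$. Since $\dot\Delta\eta\in L^m(Q)$, difference quotients in time give $\dot\eta\in W^{2,1}_m\subset L^\infty$. Hence $\Delta\eta$ is bounded too, and $\eta\in\TT$. Testing with $\eta$, we find
\[\Big|\iint z\varphi\Big|=\Big|\iint(v-cz)\Delta\eta\Big|\le C\|\varphi\|_2.\]
Thus $z,v\in L^2(Q)$. As $zv\ge0$, Lemma \ref{lem:Hminus} gives $z=0$.

The entropy solution is therefore the only weak solution. If the data are merely bounded and converge weakly-$*$, the diagonal argument above and the first part of Lemma \ref{lem:compact} still produce limits that are weak solutions. Uniqueness identifies them.
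\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}
Both examples are adaptations of known Euclidean constructions.

\begin{remark}[The exponent]
Let $n\ge3$ and $\U(s)=|s|^{-2/n}s$, which corresponds to $q=n/(n-2)$. As Brezis and Friedman \cite{BF} showed in the flat case, there is no weak solution with $f=0$ and $e_0=\delta_{x_0}$. Indeed, $e\in L^1$ would give $u\in L^{n/(n-2)}$. In a chart centred at $x_0$, take $\eta_\eps=(1-t/T)\varphi(x/\eps)$, where $\varphi$ is smooth with compact support and $\varphi(0)=1$. Then $\dot\eta_\eps$ is bounded in $L^\infty$, $\Delta\eta_\eps$ is bounded in $L^{n/2}$, and the measure of their supports tends to zero. So $1=\LL_0(e,u)[\eta_\eps]\to0$, a contradiction.
\end{remark}

\begin{remark}[The entropy inequalities]
Let $\E(u)=u-\frac12|u|$, which describes two phases with different specific heats. By \cite{KPV}, Barenblatt's equation $\E(V_t)=V_{xx}$ on the line has a positive solution $V=t^{-a/2}\Phi(x/\sqrt t)$ with $a>0$, where $\Phi''$ is Lipschitz and $\Phi$ and its derivatives have Gaussian decay. Since $\frac d{dt}\int V=\frac12\int|V_t|>0$, we have $a<1$. Hence $V_t$ and $V_{xx}$ are integrable on $(0,T)\times\mathbb R$, and $V(t)\to0$ in $L^1$ as $t\to0$.

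On a stationary circle with arclength $x$, take a cutoff $\chi(x)\ge0$ that equals $1$ near $0$. Then $(e,u)=(\chi V_{xx},\chi V_t)$ is a weak solution with $e_0=0$ and the bounded source $f=-2\chi'V_{tx}-\chi''V_t$. It is not the entropy solution, because $\|e(t)\|_{L^1}$ grows like $t^{-(1+a)/2}$ as $t\to0$. So weak solutions need not be unique under \eqref{eq:growth} alone.
\end{remark}

\end{document}
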